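# Noisy heteroclinic networks without nondegeneracy assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small white noise perturbations of a flow in $\mathbb R^d$ near a network of hyperbolic equilibria with real eigenvalues. For an analytic drift, we prove that the vanishing noise limit always exists. Resonances, multiple eigenvalues, Jordan blocks and arbitrarily degenerate connections are allowed. The same holds for a $C^\infty$ drift if the equilibria are smoothly conjugate to diagonal linear fields, or if their unstable manifolds have dimension at most one. The diffusion is approximated uniformly in the original time scale, so its transition times are determined up to $o(1)$. Examples show that the result fails for general $C^\infty$ drifts, for $C^n$ drifts even when they are linear near the saddles, and for complex eigenvalues.

## 1. Introduction

Consider
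$$dX_\varepsilon=b(X_\varepsilon)\,dt+\varepsilon\sigma(X_\varepsilon)\,dW,\qquad X_\varepsilon(0)=x_0\in\mathbb R^d, \tag{1}$$
and put $L=\log(1/\varepsilon)$.

### Known results

Building on Kifer [K], Bakhtin [B, Theorem 5.1] proved that, near a heteroclinic network, the graph of $t\mapsto X_\varepsilon(tL)$ converges in law to that of a process jumping between saddles. His coefficients are $C^2$, and he assumes:

* **(H1)** The flow is $C^2$-linearizable at each saddle.
* **(H2)** The eigenvalues are real and simple.
* **(H3)** Each connection is nondegenerate. It arrives along the leading stable direction, and the linearized flow along it sends specified eigendirections to vectors with nonzero components in the leading unstable directions of the next saddle.

Almada Monter and Bakhtin [AB] removed (H1) for $C^\infty$ drifts in the plane, and stated their belief that this extends to higher dimensions. Bakhtin and Pajor-Gyulai [BP] treated the exit from a single source with one Jordan block, where the exit time has a $\log L$ term. Bakhtin, Chen and Pajor-Gyulai [BCP] found the rates of rare transitions in planar networks.

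To my knowledge, [B] remains the most general limit theorem for networks in dimension $d\ge3$. Condition (H3) is a real restriction: invariant subspaces, which are the usual reason for a network to be robust, can force the components in (H3) to vanish.

### The result

Assume that $b$ is $C^2$ with bounded first and second derivatives, that $\sigma$ is Lipschitz, and that $\sigma$ and $\sigma^{-1}$ are bounded. For questions about a bounded region, these global bounds can be arranged by a cutoff. Write $\varphi^t$ for the flow of $b$, and $a=\sigma\sigma^{\mathsf T}$.

Let $\mathcal D\ni x_0$ be open. Let $Z\subset\mathcal D$ be a set of hyperbolic equilibria **with real eigenvalues**, having no accumulation point in $\mathbb R^d$. Sinks and sources are allowed. Assume one of the following:

* **(A)** $b$ is real analytic on $\mathcal D$.
* **(B)** $b$ is $C^\infty$ on $\mathcal D$, and is $C^\infty$-conjugate to a diagonal linear field near each $z\in Z$.
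* **(C)** $b$ is $C^\infty$ on $\mathcal D$, and $\dim W^u(z)\le1$ for each $z\in Z$.

Let $K\subset\mathbb R$ be the countable field generated by the eigenvalues at points of $Z$. Put $\ell_0=L$ and $\ell_{j+1}=\log\ell_j$. A *clock* is a finite sum
$$\theta=\alpha_0\ell_0+\dots+\alpha_m\ell_m,\qquad \alpha_j\in K.$$
Clocks form a countable ordered set, where $\theta>\theta'$ means $\theta-\theta'\to+\infty$ as $L\to\infty$.

An orbit is *good* if it lies in $\mathcal D$ and converges to a point of $Z$ as $t\to+\infty$. A *chain* consists of $(q_0,\theta_0)=(x_0,0)$ and *links* $(q_k,\theta_k)$, $k\ge1$. The number of links is $n_*\le\infty$, and $0<\theta_1<\theta_2<\cdots$ are clocks. Let $O_0$ be the forward orbit of $x_0$, and $O_k$ the full orbit of $q_k$ for $k\geq1$. We require:

* For $k<n_*$, the orbit $O_k$ is good, with limit $z_{k+1}$, and $q_{k+1}\in W^u(z_{k+1})\setminus\{z_{k+1}\}$.
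* If $n_*<\infty$, then $O_{n_*}$ either is not good or converges to a sink.

So a chain ends only by leaving the network or reaching a sink. For finite $n\le n_*$ put
$$\Psi_n(t)=\varphi^{t-\theta_k}(q_k),\quad\text{where $k\le n$ is the index with $\theta_k$ nearest to $t$.}$$

**Theorem 1.** *Assume (A), (B) or (C). There is a probability law $\mu$ on chains, independent of $\varepsilon$, and for each $\varepsilon$ a coupling of $X_\varepsilon$ with a chain of law $\mu$, such that for all $n$ and all $A,r>0$,*
$$\mathsf P\Big(n\le n_*,\ \sup_{0\le t\le\theta_n+A}|X_\varepsilon(t)-\Psi_n(t)|>r\Big)\to0\qquad(\varepsilon\to0). \tag{2}$$
*On the event that $O_n$ is good and converges to a sink, $\theta_n+A$ can be replaced by $AL$.*

*Moreover, the laws $\mu$ constructed for any two choices of $\sigma$ are mutually absolutely continuous on the first $n$ links, for every $n$.*

The space used in [B] consists of curves in $[0,\infty)\times\mathbb R^d$ with nondecreasing time coordinate, with the uniform distance modulo reparametrization.

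**Corollary 2.** *Suppose that all orbits of the chain are good almost surely. This holds, for example, if $O_0$ and all orbits in the unstable manifolds of points of $Z$ are good. Fix $n$. Then there are stopping times up to which the graph of $t\mapsto X_\varepsilon(tL)$ converges in law in the space of [B]. The limit jumps along $O_0,\dots,O_{\min(n,n_*)}$, and waits at $z_k$ for the time $\lim(\theta_k-\theta_{k-1})/L\in K$.*

**Corollary 3.** *Let $b=-\nabla\mathcal E$, where $\mathcal E$ is any real analytic Morse function tending to $+\infty$ at infinity. Let $\sigma$ be locally Lipschitz and invertible. Surround each local minimum by a closed ball contained in its basin. For every $x_0$, the law of the first ball that $X_\varepsilon$ hits converges as $\varepsilon\to0$.*

**What is new.**

* Case (A) removes (H1), (H3) and the simplicity in (H2), in every dimension. It covers all polynomial drifts whose equilibria are hyperbolic with real eigenvalues.
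* Case (B) removes (H3) and simplicity from the setting of [B] with $C^\infty$ drift and conjugacies.
* Case (C) extends the network theorem of [AB] to every dimension, for saddles with one unstable direction, and does not need (H3).
* In all cases $\sigma$ is only Lipschitz, and (2) is stronger than convergence after logarithmic rescaling.

We require more regularity of $b$ than [B] does. Section 7 shows that this is unavoidable once (H3) is dropped. We construct $\mu$ as the image of a conditionally Gaussian sequence, but do not give a closed formula for it.

**Method.** We replace (1) by an orbit that receives finitely many Gaussian kicks in each time interval of length $O(L)$. We then freeze the kicks and show that the orbit depends on $L$ without oscillation. This avoids having to identify the dominant term at each saddle, which is what (H3) is used for in [B].

The class of germs we use is a version of Speissegger's field [Sp]. Its quasianalyticity comes from Ilyashenko's Phragmén–Lindelöf argument for planar polycycles [I]. We prove the properties we need.

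## 2. Gaussian pseudo-orbits

Let $\Lambda\ge\max(1,\sup\|Db\|)$ be an integer, and let $\delta=1/(10\Lambda)$. For a symmetric matrix function $p$ put
$$\Sigma_p(x,h)=\int_0^hJ_s\,p(\varphi^sx)\,J_s^{\mathsf T}\,ds,\qquad J_s=D\varphi^{h-s}(\varphi^sx).$$

We fix a smooth positive definite reference function $a_0$. In cases (A) and (C), take $a_0=I$. In case (B), use a partition of unity to arrange $Dg\,a_0\,Dg^{\mathsf T}=I$ near each $z\in Z$, where $g$ is the linearizing chart. Let $B(x,h)$ be the Cholesky factor of $\Sigma_{a_0}(x,h)$.

A *step rule* is a sequence of Borel functions $\delta_k(\eta_1,\dots,\eta_{k-1})\in\mathbb Q\cap[\delta/2,\delta]$, independent of $\varepsilon$. For $\eta\in(\mathbb R^d)^{\mathbb N}$ put $h_k=\delta_kL$, $T_k=h_1+\dots+h_k$, and
$$Y_0=x_0,\qquad Y_k=\varphi^{h_k}Y_{k-1}+\varepsilon B(Y_{k-1},h_k)\eta_k. \tag{3}$$
Define $Y^\eta(t)=\varphi^{t-T_{k-1}}Y_{k-1}$ on $[T_{k-1},T_k)$. This path does not involve $\sigma$. Finally, put
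$$\Gamma_k^\varepsilon(\eta_1,\dots,\eta_{k-1})=(B^{-1}\Sigma_aB^{-\mathsf T})(Y_{k-1},h_k).$$

**Proposition 4.** *For any step rule, $X_\varepsilon$ can be constructed together with a random sequence $\eta^\varepsilon$ so that the conditional law of $\eta_k^\varepsilon$ given its predecessors is $N(0,\Gamma_k^\varepsilon)$, and, for every $A$,*
$$\mathsf P\Big(\sup_{t\le AL}|X_\varepsilon(t)-Y^{\eta^\varepsilon}(t)|>\varepsilon^{1/2}\Big)\to0.$$

*Proof.* Let $1\le h\le\delta L$, so that $e^{\Lambda h}\le\varepsilon^{-1/10}$. Let $\tilde X$ solve (1) from a point $x$, and put $\Delta_s=\tilde X_s-\varphi^sx$. Let
$$dG=Db(\varphi^sx)G\,ds+\sigma(\varphi^sx)\,dW,\qquad G_0=0,$$
so that $G_h\sim N(0,\Sigma_a(x,h))$. The process $\Delta-\varepsilon G$ solves the linearized equation with forcing $O(|\Delta|^2)\,ds+\varepsilon O(|\Delta|)\,dW$. The inequalities of Gronwall and Doob give, uniformly in $x$ and for small $\varepsilon$,
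$$\mathsf E\sup_{s\le h}|\Delta_s|^2\le C\varepsilon^2he^{2\Lambda h}\le\varepsilon^{3/2},\qquad 
\mathsf E|\Delta_h-\varepsilon G_h|\le C\varepsilon^2h^2e^{3\Lambda h}\le\varepsilon^{3/2}. \tag{4}$$

The transition kernel $P_h$ of (1) satisfies
$$\|P_h(x,\cdot)-P_h(x',\cdot)\|_{TV}\le C|x-x'|/\varepsilon. \tag{5}$$
It suffices to check this for $h=1$. For smooth coefficients it follows from the Bismut–Elworthy–Li formula [EL],
$$\partial_eP_1f(x)=\mathsf E\Big[f(\tilde X_1)\int_0^1\big\langle(\varepsilon\sigma(\tilde X_s))^{-1}\partial_e\tilde X_s,\,dW_s\big\rangle\Big].$$
The resulting constant depends only on the Lipschitz constants and on $\sup\|\sigma^{-1}\|$. Mollification therefore gives (5) in general.

Now suppose that $X_\varepsilon$ is constructed up to time $T_{k-1}$, together with $\eta^\varepsilon_1,\dots,\eta^\varepsilon_{k-1}$. Using a fresh Brownian motion, run $\tilde X$ and $G$ from $x=Y_{k-1}$ for time $h_k$. Put $\eta_k^\varepsilon=B(Y_{k-1},h_k)^{-1}G_{h_k}$.

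Extend $X_\varepsilon$ by a path of (1) of duration $h_k$ whose endpoint is maximally coupled with $\tilde X_{h_k}$, conditionally on the past. Each duration is determined by the past. Hence the concatenated path solves the martingale problem for (1) and has the correct law.

Suppose $|X_\varepsilon(T_{k-1})-Y_{k-1}|\le\varepsilon^{5/4}$. By (4) and (5), outside an event of conditional probability $O(\varepsilon^{1/4})$, the two endpoints coincide and $|X_\varepsilon(T_k)-Y_k|\le\varepsilon^{5/4}$. With the same probability bound, throughout the step,
$$|X_\varepsilon-Y^{\eta^\varepsilon}|\le\tfrac12\varepsilon^{1/2}+e^{\Lambda h_k}\varepsilon^{5/4}\le\varepsilon^{1/2}.$$
At most $2A/\delta+1$ steps are needed to cover $[0,AL]$. ∎

## 3. A field of non-oscillating germs

Let $\zeta$ be a complex variable extending $L$, and write $\rho=\operatorname{Re}\zeta$. We consider germs, as $\rho\to\infty$, of holomorphic functions on
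$$\Omega=\{\rho>\rho_0,\ |\operatorname{Im}\zeta|<\rho^2\}$$
that are real on the real axis. For large $\rho$ we have $\log\zeta\in\Omega$ and $|\zeta|\le2\rho^2$.

Put $H_0=\mathbb R$. Let $H_{m+1}$ consist of the germs $f$ such that, for every $N$, there is a finite sum with
$$f(\zeta)=\sum_je^{-\alpha_j\zeta}f_j(\log\zeta)+O(e^{-N\rho}),\qquad \alpha_j\in K,\ f_j\in H_m. \tag{6}$$
Put $H=\bigcup_m H_m$.

**Lemma 5.**

1. *Each $H_m$ is a field containing the square roots of its positive elements, and $H_m\subset H_{m+1}$. For every clock $\theta$, both $\theta$ and $e^\theta$ lie in $H$.*
2. *Each nonzero $f\in H$ satisfies $f=ce^\theta(1+o(1))$ on $\Omega$, for a real $c\ne0$ and a clock $\theta$. Hence $f$ converges on $\Omega$ if it is bounded on the real axis. If $f=O(e^{-\alpha L})$ on the real axis, then $f=O(e^{-\alpha'\rho})$ on $\Omega$ for every $\alpha'<\alpha$.*
3. *Each bounded $f\in H_{m+1}$ equals $f^0\circ\log+r$, where $f^0\in H_m$ is bounded, $r\in H_{m+1}$, and $r=O(e^{-c\rho})$ for some $c>0$.*
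4. *If $f\in H_m^k$ is bounded and $G$ is real analytic near $\lim f$, then $G(f)\in H_m$.*
5. *Let $m\ge1$. A germ that equals an element of $H_m$ up to $O(e^{-N\rho})$, for every $N$, lies in $H_m$.*

*Proof.* Part 5 follows from the definition. By induction, the $H_m$ are increasing algebras whose elements are $O(e^{C\rho})$. Also by induction, $e^\theta\in H_m$ if $\theta$ involves only $\ell_0,\dots,\ell_{m-1}$. In particular $\ell_j=e^{\ell_{j+1}}\in H$.

We first show that a germ $f$ which is $O(e^{-N\rho})$ for all $N$ vanishes. For large $R$, the map $w\mapsto R+w+(w+1)^{2/3}$ sends the closed right half-plane into the domain of $f$. Let $F$ be the composition of $f$ with this map. The function $e^{Nw}F(w)$ has exponential type and is bounded on the positive real axis and on the imaginary axis. By Phragmén–Lindelöf it is bounded in each quadrant, and hence is bounded in the half-plane by $\sup|F|$. Letting $N\to\infty$ gives $F=0$.

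We prove parts 2 and 3 by induction on $m$. If $0\ne f\in H_{m+1}$, then $f$ is not $O(e^{-N\rho})$ for some $N$. Take (6) to order $N+1$, with $\alpha_1<\alpha_2<\cdots$ and all $f_j\ne0$. Then $\alpha_1\le N$. By induction, $|\zeta|^{-C}\le|f_j(\log\zeta)|\le|\zeta|^C$. Therefore
$$f=e^{-\alpha_1\zeta}f_1(\log\zeta)\,(1+O(e^{-c\rho})).$$
This gives the asymptotics in part 2, with $e^\theta\in H_{m+1}$. The stated consequences follow because $\operatorname{Re}\ell_{j+1}=o(\operatorname{Re}\ell_j)$ on $\Omega$. For part 3, take $f^0=f_1$ if $\alpha_1=0$, and $f^0=0$ if $\alpha_1>0$.

Part 4 follows by induction from Taylor's formula:
$$G(f)=\sum_{|\nu|<n}(\partial^\nu G)(f^0\circ\log)\,r^\nu/\nu!+O(e^{-nc\rho}).$$
Finally, write a nonzero $f\in H_m$ as $ce^\theta(1+g)$ with $g\in H_m$ and $g\to0$. Part 4 then gives inverses and square roots. ∎

The next lemma will locate exit times. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants for large real $L$.

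**Lemma 6.** *Take finitely many positive $\lambda_j\in K$ and polynomials $Q_j\in H[s]$, not all zero. Put*
$$E(s)=\max_{i,j}e^{\lambda_js}|Q_j^{(i)}(s)|.$$
*There is a clock $\theta$ such that $\tau-\theta$ is bounded for every real function $\tau(L)$ with $E(\tau)\asymp1$.*

*Proof.* For $Q_j\ne0$, let $E_j$ be the maximum over $i$ alone. By Taylor's formula, $e^{-\lambda_js'}E_j(s+s')/E_j(s)$ and its reciprocal are bounded by a fixed polynomial in $|s'|$. It therefore suffices to find a clock with $E(\theta)\asymp1$. For this we may treat each $E_j$ separately and take the least of the resulting clocks.

Drop the index $j$. Let $n=\deg Q$ and $f_i(s)=e^{\lambda s}Q^{(i)}(s)$. By descending induction on $i$, we find a clock at which $\max_{k\ge i}|f_k|\asymp1$. For $i=n$, use Lemma 5(2).

Suppose $\theta$ works for $i+1$. If the element $f_i(\theta)$ of $H$ is bounded, keep $\theta$. Otherwise $f_i(\theta)\sim ce^{\theta'}$ with $\theta'>0$. Put $s=-\theta'/\lambda$. The identity
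$$f_k(\theta+s)=e^{\lambda s}\sum_l f_{k+l}(\theta)s^l/l!$$
shows that $f_i(\theta+s)\to c$ and that $f_k(\theta+s)\to0$ for $k>i$. So $\theta+s$ works for $i$. ∎

## 4. A normal form

Let $z$ be a hyperbolic equilibrium with real eigenvalues $\lambda_j$. Put $\gamma=\frac13\min|\lambda_j|$ and $\Lambda_0=\max|\lambda_j|+2\gamma$. In a suitably scaled Jordan basis, $Db(z)=S+N_0$, where $S=\operatorname{diag}(\lambda_j)$, the matrix $N_0$ is nilpotent and commutes with $S$, and $\|N_0\|\le\gamma$. Write $y=(u,v)\in E^u\times E^s$ for the unstable and stable components.

The following lemma uses Sternberg's method of matching jets along the invariant manifolds [St].

**Lemma 7.** *Let $b$ be analytic, or $C^\infty$, near $z$. For every $M\ge2$ there is a chart $y=g(x)$ at $z$, respectively analytic or $C^{2M}$, in which the field is $b_0+R$, where*
$$b_0(y)=Sy+P(y),\qquad |R(y)|\le C\min(|u|,|v|)^M.$$
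*Here $P$ is a polynomial field with $P(0)=0$, $DP(0)=N_0$ and $P(e^{sS}y)=e^{sS}P(y)$. In the analytic case the bound holds for complex $y$.*

*Proof.* Take $n$ much larger than $M$. The Poincaré–Dulac theorem gives a polynomial change of variables after which $b=b_0+O(|y|^n)$, with $b_0$ of the stated form. The field $b_0$ leaves $E^u$ and $E^s$ invariant. The local stable and unstable manifolds of $b$ are therefore graphs of functions that are $O(|y|^n)$, and they are as regular as $b$. After straightening them, $b$ also leaves $E^u$ and $E^s$ invariant.

Let $\varphi_0$ be the flow of $b_0$, and put $g_t=\varphi_0^{-t}\circ\varphi^t$. Then
$$\partial_tg_t=Dg_t\,b-b_0\circ g_t=\big(D\varphi_0^{-t}\,(b-b_0)\big)\circ\varphi^t. \tag{7}$$
Along orbit segments in a small ball, the $k$th derivatives of both flows are $O(e^{k\Lambda_0|t|})$. For small $p\in E^s$, complex in the analytic case, $|\varphi^tp|\le e^{-\gamma t}|p|$. Hence, for $k\le3M$,
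$$|\partial_tD^kg_t(p)|\le C|p|^{n-k}e^{((2k+1)\Lambda_0-(n-k)\gamma)t}, \tag{8}$$
as long as the point $g_t(p)\in E^s$ satisfies $|g_t(p)|\le2|p|$. For large $n$ the exponents in (8) are negative. The case $k=0$ then shows that this condition persists for all $t\ge0$.

Thus the Taylor polynomial of degree $M$ in $u$ of $g_t-\mathrm{id}$ converges to
$$g^+(u,v)=\sum_{|\nu|\le M}c_\nu(v)u^\nu.$$
The $c_\nu$ are analytic or $C^{2M}$. By (8), their derivatives up to order $2M$ vanish at $v=0$. Reversing time gives a corresponding map $g^-$ along $E^u$.

Put $g=\mathrm{id}+g^++g^-$. Its $M$-jet along $E^s$ is the limit of that of $g_t$. By (7) and (8), $Dg\,b-b_0\circ g=O(|u|^M)$. In the same way this difference is $O(|v|^M)$. Since $g$ is a local diffeomorphism preserving $E^s$ and $E^u$, the lemma follows. ∎

In such a chart, fix $V=\{|u|\le r_0,\ |v|\le r_0\}$ so small that both fields are $\Lambda_0$-Lipschitz on $V$ and their real-time orbits in $V$ satisfy
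$$\gamma|u|\le\tfrac{d}{dt}|u|\le\Lambda_0|u|,\qquad \tfrac{d}{dt}|v|\le-\gamma|v|. \tag{9}$$
In the analytic case $V$ includes complex points. The set $V$ depends on $M$, but $\gamma$ and $\Lambda_0$ do not.

## 5. Deterministic passage near an equilibrium

A real germ *has expansions in $H$* if, for every $N$, it equals an element of $H$ up to $O(e^{-NL})$ on the real axis. Expansions in $H_1$ are defined in the same way. *Exponentially fast* means at rate $O(e^{-cL})$ for some $c>0$. We define tame points $x(L)$ and admissible times $t(L)$ as follows.

| Case | Tame point | Admissible time |
|---|---|---|
| A | bounded element of $H^d$ | positive clock |
| B | bounded germ with expansions in $H_1$ | $\alpha L$ with $0<\alpha\in K$ |
| C | germ with expansions in $H$ that converges exponentially fast | $\theta+r$, with $\theta$ a positive clock, $r\in H$, $r\to0$ |

Tame points converge. Points and times of type B are also of type C. Tameness is preserved by maps that are analytic near the limit in case A, by Lemma 5(4). In cases B and C it is preserved by $C^\infty$ maps, by Taylor's formula.

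Let $x(L)$ converge and $t(L)\to\infty$. We call $(x,t)$ a *sojourn at $z$* if, for every neighborhood $U$ of $z$, there is a constant $T$ such that $\varphi^sx\in U$ for $T\le s\le t-T$ and all large $L$. By (9), a sojourn satisfies
$$|\varphi^sx-z|\le C\big(e^{-\gamma s}+e^{-\gamma(t-s)}\big),\qquad0\le s\le t. \tag{10}$$

**Proposition 8.** *Let $b$ be a complete $C^1$ vector field, and let $z\in\mathcal D$ be a hyperbolic equilibrium with eigenvalues in $K$. In case A, assume that $b$ is analytic on $\mathcal D$. In cases B and C, assume that it is $C^\infty$ there. In case B, also assume that it is $C^\infty$-conjugate to a diagonal linear field near $z$. Let $x$ be tame, and suppose that the forward orbit of $q=\lim x$ lies in $\mathcal D$ and converges to $z$.*

1. *In case C assume $\dim W^u(z)\le1$. Either $(x,AL)$ is a sojourn for every $A>0$, or there is an admissible $t$ such that $(x,t)$ is a sojourn and $\varphi^tx$ converges to a point of $W^u(z)\setminus\{z\}$. In cases B and C this convergence is exponentially fast.*
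2. *Let $(x,t)$ be a sojourn with $t$ admissible. Suppose that $\varphi^tx$ converges, exponentially fast in case C, to a point whose backward orbit lies in $\mathcal D$. Then $\varphi^tx$ is tame.*

Part 2 places no restriction on $\dim W^u(z)$.

*Proof.* **Step 0: case B.** In the linearizing chart, $y=g(\varphi^Tx)$ is tame for a large constant $T$. Each unstable coordinate is either $O(e^{-NL})$ for all $N$, or is asymptotic to $c_je^{-\alpha_jL}$ with $c_j\ne0$ and $\alpha_j>0$. If all are of the first kind, the first alternative holds. Otherwise take $t=L\min_j\alpha_j/\lambda_j$. Both assertions follow, because $e^{tS}y$ has expansions in $H_1$ for admissible $t$.

We now consider cases A and C. Call $x$ *fast* if
$$\operatorname{dist}(\varphi^Tx,W^s_{\rm loc}(z))=O(e^{-2cL})$$
for some $c>0$. This does not depend on the large constant $T$. In case C every tame point is fast, and we choose $c$ so that also $x-q=O(e^{-2cL})$.

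**Step 1: an expansion for fast points.** Fix $A>0$ and a rational $\beta\in(0,c/(2\Lambda_0)]$. Put $c_1=\min(c/2,\gamma\beta)$. These constants do not depend on $M$.

Take the chart of Lemma 7 and put $y(s)=g(\varphi^{T+s}x)$, with $T$ so large that $y(0)\in V/4$. There is $\hat y\in H^d$ with $y(0)=\hat y+O(e^{-cML})$. In case A take $\hat y=y(0)$, and in case C use Taylor's formula. By Lemma 5(2), the unstable component of $\hat y$ is $O(e^{-c\rho})$ on $\Omega$. Hence
$$w:=e^{\beta\zeta S}\hat y=O(e^{-c_1\rho}).$$

Let $\psi^s$ be the flow of $P$. Since $N_0$ is nilpotent, $\|e^{sN_0}\|\le C(1+|s|)^d$ for complex $s$. By variation of constants, $\psi^s(w)$ is holomorphic for $|w|\le C^{-1}(1+|s|)^{-2d-1}$, and there it satisfies $|\psi^s(w)|\le C(1+|s|)^d|w|$. The same formula shows, by induction on the order, that its Taylor coefficients in $w$ are polynomials in $s$.

Since $P$ commutes with $e^{sS}$, the solution of $\dot\Phi=b_0(\Phi)$ with $\Phi(0)=\hat y$ is
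$$\Phi(s)=e^{(s-\beta\zeta)S}\psi^s(w). \tag{11}$$
Truncate the Taylor series of $\psi^s$ at a high order and apply Cauchy's estimate. For each $N$ this gives a vector $Q$ of polynomials in $H[s]$ such that
$$\Phi(s)=e^{sS}Q(s)+O(e^{-N\rho}),\qquad 0\le\operatorname{Re}s\le A\rho,\quad |s|=O(\rho^2). \tag{12}$$

For real $L$, let $\tau$ be the exit time of $y(s)$ from $V/2$. By (9), up to time $\tau$ we have $|u(s)|\le Ce^{-c_1L}$ for $s\le\beta L$, and $|v(s)|\le Ce^{-c_1L}$ for $s\ge\beta L$. Thus $R(y(s))=O(e^{-c_1ML})$. Gronwall's inequality gives
$$y(s)=\Phi(s)+O(e^{(A\Lambda_0-c_1M)L}),\qquad0\le s\le\min(\tau,AL). \tag{13}$$

**Step 2: part 1 for fast points.** Defining functions of $W^s_{\rm loc}(z)$, evaluated at $\varphi^Tx$, have expansions in $H$. So the distance from $\varphi^Tx$ to $W^s_{\rm loc}(z)$ is either $O(e^{-NL})$ for all $N$, or is at least $e^{-CL}$ for all large $L$.

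In the first case (9) gives $\tau/L\to\infty$, and the first alternative holds. In the second case (9) gives $\tau\asymp L$, and $\tau\le AL$ with $A$ independent of $M$. For large $M$, (12) and (13) give
$$y(s)=e^{sS}Q(s)+O(e^{-L}),\qquad 0\le s\le\tau.$$

Apply Lemma 6 to the unstable components of $Q$. We have $\max_{[\tau-1,\tau]}|u|=r_0/2$, and all norms on polynomials of bounded degree are equivalent. Hence $E(\tau)\asymp1$, and $\tau-\theta$ is bounded for some clock $\theta$. In particular $(x,\theta)$ is a sojourn.

For a large constant $T'$, the point $y(\theta-T')$ is a bounded element of $H^d$ up to $o(1)$, so it converges. By (9), its limit has $v=0$ and $u\ne0$. Thus $\varphi^\theta x$ converges to a point of $W^u(z)\setminus\{z\}$. This settles fast points in case A.

In case C, $u$ is a scalar, and
$$y(\theta-T')=(f,0)+O(e^{-c'L}),\qquad f\in H,\quad f\to f_\infty\ne0.$$
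On $E^u$ the field is exactly $\dot u=\lambda u$. Put $r=-\lambda^{-1}\log(f/f_\infty)$. Then $r\in H$, $r\to0$, and $y(\theta-T'+r)\to(f_\infty,0)$ exponentially fast. Take $t=\theta+r$.

**Step 3: part 2 in case C.** Choose $A$ with $t\le AL$. Given $N$, take $M$ large. Then take $T$ so large that $y(s)\in V/4$ for $0\le s\le t':=t-2T$. By (12) and (13), $y(t')$ equals the element $e^{t'S}Q(t')$ of $H^d$ up to $O(e^{-NL})$.

By hypothesis, $y(t')$ converges at an exponential rate that does not depend on $M$. Apply Taylor's formula of order $M$ to $\varphi^T\circ g^{-1}$ at the limit. It shows that $\varphi^tx$ equals an element of $H^d$ up to $O(e^{-NL})$.

**Step 4: part 1 in case A, in general.** The *index* of a nonzero clock is the least $j$ with $\alpha_j\ne0$. If $x$ is not fast, its distance to $W^s_{\rm loc}(z)$ at time $T$ is $\asymp e^{\theta'}$ for a negative clock $\theta'$ of positive index. We induct on this index. Index zero is the fast case.

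Write $x=x^0\circ\log+r$ as in Lemma 5(3). The point $x^0$ has the same limit as $x$, and its distance is nonzero with index smaller by one. The first alternative would make this distance $O(e^{-NL})$ for all $N$. So by induction $x^0$ satisfies the second alternative, with a clock $t^0$.

Put $t=t^0\circ\log=O(\log L)$. Gronwall's inequality gives
$$\sup_{s\le t}|\varphi^sx(L)-\varphi^sx^0(\log L)|=O(L^C|r|)\to0. \tag{14}$$
Hence $t$ works for $x$.

**Step 5: part 2 in case A.** We prove the following stronger statement by induction on the index of $t$.

> $(*)$ There are $C_1$, $m$, and a bounded holomorphic function $F(\zeta,\xi)$ on $\{\zeta\in\Omega,\ |\xi|<e^{-C_1\rho}\}$, equal to $\varphi^{t(L)}(x(L)+\xi)$ for real arguments, all of whose Taylor coefficients at $\xi=0$ lie in $H_m^d$.

*Positive index.* Write $t=t^0\circ\log$ and $x=x^0\circ\log+r$, with $r=O(e^{-c\rho})$. The estimate (14) holds again, so $(x^0,t^0)$ is a sojourn with the same limiting endpoints. Let $F^0$ be its function from $(*)$. Then $F^0(\log\zeta,\cdot)$ is bounded and holomorphic on a ball of radius $|\zeta|^{-C_1}$. Put
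$$F(\zeta,\xi)=F^0(\log\zeta,\,r(\zeta)+\xi),\qquad|\xi|<e^{-\rho}.$$
Cauchy's estimate gives, for every $n$,
$$\partial_\xi^\nu F(\zeta,0)=\sum_{|\nu'|<n}\partial_\xi^{\nu+\nu'}F^0(\log\zeta,0)\,\frac{r^{\nu'}}{\nu'!}+O\big(|\zeta|^{C_1(n+|\nu|)}e^{-nc\rho}\big).$$
These sums all lie in one $H_m^d$. Lemma 5(5) gives $(*)$.

*Index zero.* Now $\operatorname{Re}t\sim\alpha_0\rho$ with $\alpha_0>0$, so $x$ is fast by (9). Use Step 1 with $\beta<\alpha_0<A$, and put $C_1=c+3A\Lambda_0$. For large $M$, choose $T$ and $t'=t-2T$ as in Step 3. Replace $\hat y$ by $g(\varphi^T(x+\xi))$, where $|\xi|<e^{-C_1\rho}$. The bounds on $\hat y$ and $w$, and formulas (11) and (12), hold uniformly in $\xi$.

For $\xi=0$ and real $L$, (13) shows that $e^{t'S}Q(t')$ is within $o(1)$ of $V/4$. By Lemma 5(2), $\Phi(t')$ therefore converges on all of $\Omega$ to a real point of $V/4$. By (11) and the choice of $C_1$, it has the same limit uniformly in $\xi$.

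Follow $\Phi$ in complex time along the broken line
$$0\ \longrightarrow\ \beta\rho\ \longrightarrow\ \beta\rho+i\operatorname{Im}t\ \longrightarrow\ t'.$$

* On the first leg, (9) shows that $|v|$ decreases and that $|u|=O(e^{-c\rho/2})$.
* On the second leg, $e^{(s-\beta\zeta)S}$ is unitary, **because the eigenvalues are real**. Hence $|\Phi|=|\psi^s(w)|\le e^{-c_1\rho/2}$.
* On the third leg, (11) gives $|v|\le|\psi^s(w)|\le e^{-c_1\rho/2}$. By (9), $|u|$ decreases as we move backwards from the endpoint.

Thus $\Phi$ stays in $V/2$, and $R(\Phi)=O(e^{-c_1M\rho/2})$ along the whole line.

Continue the true solution $y$, with $y(0)=\Phi(0)$, along the same line. Put $\Delta=y-\Phi$. In the chart,
$$\dot\Delta=b(y)-b(\Phi)+R(\Phi).$$
On the horizontal legs, Gronwall's inequality costs a total factor $O(e^{A\Lambda_0\rho})$. On the vertical leg,
$$b(y)-b(\Phi)=(S+N_0)\Delta+O\big((|\Phi|+|\Delta|)\,|\Delta|\big).$$
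This leg has length $O(\rho^2)$, the linear flow grows polynomially along it, and $\Phi$ is exponentially small. So, as long as $\Delta$ is exponentially small, variation of constants costs only a power of $\rho$. By a continuity argument, for large $M$ the solution exists in $V$ along the whole line, and
$$|y(t')-\Phi(t')|\le e^{(A\Lambda_0+1-c_1M/2)\rho}. \tag{15}$$

Put $F=\varphi^T\circ g^{-1}(y(t'))$. The map $\varphi^T\circ g^{-1}$ is holomorphic near the limit of $y(t')$, because the corresponding real orbit segment lies in $\mathcal D$. The broken line depends continuously on $\zeta$, and its endpoint depends holomorphically on $\zeta$. Hence $F$ is bounded and holomorphic. For real arguments the line is the segment $[0,t']$, so $F=\varphi^t(x+\xi)$. By the identity theorem, the germ $F$ does not depend on $M$.

Choose $m\geq1$ such that $H_m$ contains $t$, all $e^{\lambda_jt}$, and the coordinates of $x$. By Lemma 5(4) and the chain rule, the Taylor coefficients in $\xi$ of $\varphi^T\circ g^{-1}(e^{t'S}Q(t'))$ lie in $H_m^d$. By (12) and (15), such functions approximate $F$ to any exponential order. Since $C_1$ and $m$ do not depend on $M$, Cauchy's estimate and Lemma 5(5) give $(*)$. ∎

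## 6. Proofs of the main results

### Proof of Theorem 1

If $O_0$ is not good, take the chain with no links. Then (2) is the usual convergence on a finite time interval. So assume that $O_0$ is good.

**Step 1: regular steps.** Fix $\eta$. Suppose that $Y_{k-1}$ is tame and that its limit has a good forward orbit. This holds for $k=1$.

Apply parts 1 and 2 of Proposition 8 alternately to the unperturbed orbit of $Y_{k-1}$. We obtain cumulative exit times $0=t_0<t_1<\cdots$ and limits $p_j=\lim\varphi^{t_j}Y_{k-1}$. The procedure stops if the first alternative of part 1 occurs, or if the full orbit of some $p_j$, $j\ge1$, is not good.

In cases (A) and (B), put $\delta_k=\delta$. In case (C), the numbers $\lim t_j/L$ increase strictly with $j$, so they do not exhaust $\mathbb Q\cap[\delta/2,\delta]$. Let $\delta_k$ be the first element of this set, in a fixed enumeration, that differs from all of them.

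Call step $k$ *regular* if only finitely many $t_j$ are at most $h_k$, and the corresponding $p_j$, $j\ge1$, all have good orbits. We claim that, for a regular step:

* $Y_k$ is tame, and its limit has a good forward orbit;
* the kick in (3) tends to zero;
* $\Gamma_k^\varepsilon$ converges to a positive definite matrix $\Gamma_k$.

The $t_j$ divide $[0,h_k]$ into finitely many sojourns of admissible length. The last of these ends either at an exit time or with limit in $Z$. In the latter situation the convergence is exponentially fast in cases (B) and (C), by (10) and the choice of $\delta_k$. So Proposition 8(2) applies to every piece. Hence $\varphi^{h_k}Y_{k-1}$ is tame, and its limit has a good forward orbit. The orbit segment also stays in a compact set independent of $L$.

To treat the covariances, let $p$ be $a_0$ or a polynomial symmetric matrix function. Put $\kappa=2\Lambda+1$, and consider the complete system
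$$\dot x=b(x),\qquad \dot\Theta=Db\,\Theta+\Theta\,Db^{\mathsf T}-\kappa\Theta+\omega\,p(x),\qquad\dot\omega=-\kappa\omega, \tag{16}$$
started at $(Y_{k-1},0,1)$. Its solution has $\omega(s)=e^{-\kappa s}$ and
$$\Theta(s)=e^{-\kappa s}\Sigma_p(Y_{k-1},s)=O(e^{-s}),\qquad 0\le s\le h_k.$$
The equilibria $(z,0,0)$ are hyperbolic, with eigenvalues $\lambda_i$, $\lambda_i+\lambda_j-\kappa$ and $-\kappa$, all in $K$. Each sojourn above is also a sojourn of (16), and satisfies the hypotheses of Proposition 8(2).

It follows that the entries of $\Sigma_p(Y_{k-1},h_k)$ lie in $H$ in case (A). In cases (B) and (C) they have expansions in $H$, by case C of that proposition.

In case (B) with $p=a_0$ we get more. In the variables $g(x)$, $\tilde\Theta=Dg\,\Theta\,Dg^{\mathsf T}$ and $\omega$, the system is linear near $(z,0,0)$, with
$$\dot{\tilde\Theta}=S\tilde\Theta+\tilde\Theta S-\kappa\tilde\Theta+\omega I.$$
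Replacing $\tilde\Theta_{ii}$ by $\tilde\Theta_{ii}+\omega/(2\lambda_i)$ makes it diagonal. Thus $\Sigma_{a_0}$ has expansions in $H_1$.

We have $cI\le\Sigma_{a_0}\le Ce^{2\Lambda h_k}I$, where the lower bound comes from the last unit of time. On this range of matrices, the Cholesky factor and its inverse are Lipschitz with constant $e^{O(L)}$. They are computed by field operations and square roots. By Lemma 5(1), their entries lie in $H$ in case (A), have expansions in $H_1$ in case (B), and have expansions in $H$ in case (C).

Since $\varepsilon=e^{-L}$ and $\varepsilon B\eta_k=O(\varepsilon^{9/10})$, the first two claims follow.

For polynomial $p$, the matrix $B^{-1}\Sigma_pB^{-\mathsf T}$ is bounded, and its entries equal elements of $H$ up to $o(1)$. So it converges. For any $r>0$, the Weierstrass theorem gives a polynomial $p$ with $-ra_0\le a-p\le ra_0$ on the compact set containing the orbit. Then
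$$\|B^{-1}(\Sigma_a-\Sigma_p)B^{-\mathsf T}\|\le r.$$
Hence $\Gamma_k^\varepsilon$ converges. The limit is positive definite because $a\ge ca_0$ on that compact set. This proves the third claim.

**Step 2: the chain of $\eta$.** Continue as long as the steps are regular, and let $k_*(\eta)\le\infty$ be the number of regular steps. Put $\Gamma_k=I$ for $k>k_*$, and $\delta_k=\delta$ for $k>k_*+1$.

For each step $k\le k_*+1$ and each $j\ge1$ with $t_j\le h_k$, record a link consisting of $p_j$ and the clock part of $T_{k-1}+t_j$.

Between consecutive links, $Y^\eta$ makes finitely many sojourns at one equilibrium. At their junctions it converges to that equilibrium and has jumps tending to zero. So (10), together with continuity of the flow on bounded time intervals, gives
$$\sup_{0\le t<\theta_n}|Y^\eta(t)-\Psi_n(t)|\to0 \tag{17}$$
for every recorded link $n$.

If $k_*<\infty$, then either there are infinitely many links or the last orbit is not good. If $k_*=\infty$ and there are only $n<\infty$ links, then $O_n$ is good, and (17) holds on $[0,AL]$ for every $A$. In this case we say that $\eta$ is *stuck* at $z_{n+1}$. Thus the links form a chain unless $\eta$ is stuck at an equilibrium that is not a sink.

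All these objects are Borel functions of $\eta$. Indeed, the clock part of $t_{j+1}$ is the least clock beyond that of $t_j$ at which the orbit fails to converge to the current equilibrium. There are countably many clocks, and all limits can be taken along integer $L$. The quantities $\delta_k$ and $\Gamma_k$, and the regularity of step $k$, depend only on $\eta_1,\dots,\eta_{k-1}$. In particular $(\delta_k)$ is a step rule.

**Step 3: the coupling.** Let $\eta$ now be random, with $\eta_k$ conditionally distributed as $N(0,\Gamma_k)$ given its predecessors. Couple it with the sequence $\eta^\varepsilon$ of Proposition 4 by successive maximal couplings. Centered Gaussian laws converge in total variation when their covariances converge to a positive definite limit. Step 1 and dominated convergence therefore give, for each $k$,
$$\mathsf P\big(\eta_j^\varepsilon=\eta_j\text{ for all }j\le\min(k,k_*)\big)\to1.$$
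On this event, $Y^{\eta^\varepsilon}=Y^\eta$ before time $T_{\min(k,k_*)+1}$.

On $\{n\le n_*\}$, this time is at least $\theta_n$ outside an event whose probability tends to zero as $k\to\infty$. Proposition 4 and (17) now give (2) with the supremum taken over $[0,\theta_n)$.

The approximation extends to $[0,\theta_n+A]$. Indeed, $Y^{\eta^\varepsilon}$ follows the flow between its jumps, and these jumps are at most $2\varepsilon^{1/2}$ while it stays within $\varepsilon^{1/2}$ of the continuous path $X_\varepsilon$. If $\eta$ is stuck, the same argument gives the approximation on $[0,AL]$ for every $A$.

**Step 4: the diffusion is stuck only at sinks.** Suppose that $z$ is not a sink. In a chart of Lemma 7, put $f=|u|^2$, and let $\mathcal L$ be the generator of (1). On a small neighborhood $U$ of $z$,
$$\mathcal Lf\ge2\gamma f+c\varepsilon^2,\qquad|\sigma^{\mathsf T}\nabla f|^2\le Cf.$$
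With $C'=C/\gamma$, it follows that
$$\mathcal L\log(f+C'\varepsilon^2)\ge\frac{\gamma f+c\varepsilon^2}{f+C'\varepsilon^2}\ge\min(\gamma,c/C').$$
By Dynkin's formula, the mean exit time from $U$ is at most $C''L$, uniformly in the starting point.

Let $\pi$ be the probability that $\eta$ is stuck at $z$ with a given last clock $\theta$. Choose $A_0$ with $A_0L>\theta$. By Step 3, $X_\varepsilon$ stays in $U$ throughout $[A_0L,(A_0+A)L]$ with probability at least $\pi-o(1)$. The Markov property and Markov's inequality give $\pi\le C''/A$ for every $A$. Hence $\pi=0$.

There are countably many pairs $(z,\theta)$, so the links form a chain almost surely. Let $\mu$ be its law.

**Step 5: dependence on $\sigma$.** The map from $\eta$ to its links does not involve $\sigma$. Outside the null event of Step 4, the chain truncated at $n$ links is determined after finitely many steps. So, up to a set that is null for every $\sigma$, each event concerning these links is a countable union of events that each depend on finitely many $\eta_k$. For every $\sigma$, the vector $(\eta_1,\dots,\eta_k)$ has an everywhere positive density. The null events are therefore the same for all $\sigma$. ∎

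### Proof of Corollary 2

Choose disjoint closed balls $U_z$ around the points of $Z$, so small that every nonconstant orbit in $W^u(z)$ leaves $U_z$. Let $\tau_1^r$ be the first time at which $X_\varepsilon$ is within distance $r$ of $Z$. Let $\tau_{k+1}^r$ be the first such time after it leaves the ball of the equilibrium just approached. Stop at $\tau_{n+1}^r$, or at an earlier $\tau_k^r$ if the equilibrium approached is a sink.

Put $m=\min(n,n_*)$, and let $\varepsilon\to0$ and then $r\to0$. By (2), with probability tending to one, the process stops at time $\theta_m+O_r(1)$, after following $O_m$ to within $2r$ of $z_{m+1}$.

Outside large bounded windows around the $\theta_k$, the path $\Psi_m$ is close to the equilibria $z_k$. Inside these windows it follows the orbits $O_k$. When time is divided by $L$, the windows shrink to points. So the distance between the stopped graph and the stated limit tends to zero in probability in this iterated limit. Take $r=r(\varepsilon)\to0$ sufficiently slowly. ∎

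### Proof of Corollary 3

Take $\mathcal D=\{\mathcal E<\mathcal E(x_0)+1\}$, let $Z$ be the finite set of critical points in $\mathcal D$, and cut off the coefficients outside $\overline{\mathcal D}$. Hessians have real eigenvalues, so (A) holds.

Since $\mathcal E$ decreases along orbits, every chain has only good orbits, is finite, and ends at a local minimum. It stays at positive distance from the balls around the other minima. By Theorem 1, the law of the first ball hit converges to the law of the terminal minimum under $\mu$. ∎

## 7. The hypotheses cannot simply be dropped

**Proposition 9.** *The conclusion of Theorem 1 can fail in each of the following settings:*

1. *$b$ is $C^\infty$ and all eigenvalues are real.*
2. *$b$ is $C^n$, for any prescribed finite $n\ge2$, and is linear near each point of $Z$, with simple real eigenvalues and one unstable direction.*
3. *$b$ is linear and hyperbolic, with nonreal eigenvalues.*

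*Proof.* For parts 1 and 2, take $\sigma=I$ on $\mathbb R^3$ and the following drift, cut off outside a large ball:
$$\dot u=f(u)+pv,\qquad\dot v=k(u)v,\qquad\dot w=c(u)w+\chi(u)G(v).$$
The functions $f,k,c,\chi$ are smooth, and:

* $f$ is odd and positive on $(0,3)$, with $f(u)=u$ on $[0,2]$ and $f(u)=-2(u-3)$ near $3$;
* $|c|\le1$, with $c=-1$ for $|u|\le1/2$ and $c=1$ for $|u|\ge3/4$;
* $\chi\ge0$ is nonzero and supported in $(1,2)$;
* $G$ vanishes for $v\le0$, is smooth for $v>0$, and equals $G_0(v)\sin\log\log(1/v)$ for small $v>0$.

Take $Z=\{0,(\pm3,0,0)\}$, and let $\tau$ be the first time at which $|u|=1$.

For part 1, take $p=1$, $x_0=0$ and $G_0(v)=e^{-1/\sqrt v}$. Let $k=1$ on $[-2,2]$ and $k=-1$ near $\pm3$. Then $b$ is $C^\infty$. Until $|u|$ reaches $2$,
$$(u,v)=\varepsilon e^t\big(\xi_1(t)+t\xi_2(t),\ \xi_2(t)\big),$$
where $\xi(t)$ converges almost surely to a nondegenerate Gaussian vector. Thus $\tau/L\to1$, and $v\asymp1/L$ while $u$ crosses the support of $\chi$. During this crossing, $G_0(v)\ge e^{-2\sqrt L}$ and $\log\log(1/v)=\log\log L+o(1)$ with probability tending to one.

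For part 2, take $p=0$, $x_0=(0,1,0)$, $G_0(v)=v^{n+1}$ and $k\equiv-\alpha$, where $\alpha=1/(2n+2)$. Then $b$ is $C^n$ and has the stated form near $Z$. We have $\tau=L+O_{\mathsf P}(1)$. During the crossing, $v=\varepsilon^\alpha e^{O_{\mathsf P}(1)}$. Hence $G_0(v)=\varepsilon^{1/2}e^{O_{\mathsf P}(1)}$ and $\log\log(1/v)=\log(\alpha L)+o_{\mathsf P}(1)$.

In both examples $u(\tau)=1$ with probability $1/2$. Given the path of $(u,v)$, the variable $w(\tau)$ is centered Gaussian. It is $O_{\mathsf P}(\varepsilon)$, because the time spent in $\{|u|\ge1/2\}$ before $\tau$ is $O_{\mathsf P}(1)$.

After time $\tau$, with probability tending to one, $(u,v)$ moves to one of the planar sinks $(\pm3,0)$ and stays near it on the scale $L$. On this scale,
$$w(\tau+t)=e^t\Big(\int_0^te^{-s}\chi(u_{\tau+s})\,G(v_{\tau+s})\,ds+O_{\mathsf P}(\varepsilon)\Big).$$
Choose sequences $\varepsilon\to0$ along which the sine factor tends to $+1$ and to $-1$. On $\{u(\tau)=1\}$, the integral then dominates the error and has the corresponding sign.

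Consider the event that $u>0$ and $w=1$ when $|w|$ first reaches $1$. Its probability has both $1/2$ and $0$ as limit points. Statement (2) with two links would force it to converge.

For part 3, whose mechanism is noted informally in [B, Section 10.3], identify $\mathbb R^2$ with $\mathbb C$ and take
$$dX=(1+i\omega)X\,dt+\varepsilon(dW_1+2i\,dW_2),\qquad X(0)=0.$$
Then $\varepsilon^{-1}e^{-(1+i\omega)t}X(t)$ converges to a nondegenerate Gaussian variable $\xi$. The exit point from the unit disc is $e^{i\omega L}\xi|\xi|^{-1-i\omega}+o_{\mathsf P}(1)$. The expectation of its square is
$$e^{2i\omega L}m(\omega)+o(1),\qquad m(\omega)=\mathsf E\,\xi^2|\xi|^{-2-2i\omega}.$$
The function $m$ is continuous, and $m(0)<0$. So for small $\omega\ne0$ the exit law does not converge, contrary to (2). ∎
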